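\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\allowdisplaybreaks
\begin{document}

\noindent{\Large\textbf{Nonlinear stability of decelerating Friedmann models with bulk viscosity in $f(R,T)$ gravity}}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract} In this paper, we determine which decelerating power-law solutions of Singh and Kumar survive inhomogeneous perturbations. These solutions describe a fluid with $p=(\gamma-1)\rho$ and bulk viscosity $\zeta=\zeta_1H$ in the theory $f(R,T)=R+2\alpha T$, which is general relativity for $\alpha=0$. We make the viscous law causal by a relaxation term that leaves the solutions unchanged, and we treat the full nonlinear equations on the three-torus with no symmetry and no cosmological constant. Three explicit exponents, belonging to density perturbations, vorticity and sound, decide the outcome. If all are positive, every nearby spacetime is future geodesically complete and approaches a flat Friedmann model. If one is negative, the solution is nonlinearly unstable in Hubble-normalized variables. Stable models with $a\propto t^{n}$ exist for every $3/5<n<1$, and all models with $n<3/5$ are unstable. The slowest stable expansion known before for compact slices was $n=2/3$. In general relativity an arbitrarily small $\zeta_1$ stabilizes the models with $1\le\gamma\le10/9$, including dust. For $\alpha>0$, dust needs a viscosity above an explicit critical value.

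\section{Introduction}

Theories in which matter couples directly to geometry are widely used to model the expansion of the universe. Harko et al. \cite{harko} proposed a Lagrangian $f(R,T)$ depending on the Ricci scalar $R$ and the trace $T$ of the energy-momentum tensor. Singh and Kumar \cite{sk} added an Eckart bulk viscosity $\zeta=\zeta_0+\zeta_1H$ to the model $f=R+2\alpha T$. They solved the flat Friedmann equations exactly and sorted the solutions by the sign of the deceleration parameter $q$. For $\alpha>-1/4$, their viscous solutions that decelerate forever are power laws with $\zeta_0=0$.

Later work on this model has mostly concerned homogeneous universes. Debnath \cite{debnath} considered the truncated and full Israel--Stewart equations. Near-equilibrium conditions were examined in \cite{pai}, and Saddiki et al. \cite{saddiki} compared viscous $f(R,T)$ models with recent data. At the linear level, Alvarenga et al. \cite{alvarenga} found that the $T$-dependence strongly alters density perturbations, and it is known in general relativity (GR) that bulk viscosity can suppress their growth \cite{libarrow,velten}. Bemfica et al. \cite{bdn} proved causality and local existence for the nonlinear Einstein--Israel--Stewart equations with bulk viscosity. None of these results says whether a slightly inhomogeneous viscous universe stays near the Friedmann solution for all time.

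For other kinds of matter this question is well understood when the expansion accelerates \cite{ringstrom,speck}. Deceleration is harder, since every wavelength enters the Hubble radius and waves have unlimited time to steepen. Fajman et al. \cite{foow} studied fluids on a prescribed decelerating background. The simulations of Marshall \cite{marshall} indicate that the inviscid decelerating models with $1\le\gamma\le2$ are unstable on the torus $\mathbb T^3$. Bernhardt \cite{bernhardt} proved stability of scalar field solutions with $a\propto t^n$ for $2/3<n<1$. Bernhardt, Fajman and Wyatt \cite{bfw} reached $n=2/3$ with a polytropic fluid of index greater than three, and noted that this is the slowest expansion among the known stable models with compact slices.

In the present paper, we prove a nonlinear stability criterion for the decelerating solutions of \cite{sk} with $\alpha>-1/4$, using a causal form of their viscous law. The criterion is sharp apart from the borderline cases, and it gives stable models for all $3/5<n<1$. To our knowledge, this is the first stability theorem without symmetry for a spatially compact universe that expands more slowly than the Einstein--de Sitter model.

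The proof regards the late universe as a flow of low Mach number, with $aH$ as the small parameter. We borrow several tools. The gauge is essentially that of Andersson and Moncrief \cite{am}. The use of powers of the acoustic operator, together with the curl of a weighted velocity, is due to M\'etivier and Schochet \cite{ms}. Corrected energies and the separation of spatial averages are used as in \cite{cbm,foow,bernhardt,bfw}. The main point of our argument is that, in this gauge, the energies of the different kinds of perturbation obey a triangular system up to small errors.

The paper is arranged in the following way. Section 2 recalls the model and introduces the causal law. Section 3 gives the field equations for a general metric. In Sections 4.1 and 4.2 we derive the estimates, and in Section 4.3 we state and prove the theorem. Section 4.4 expresses the criterion in terms of $\alpha$ and $\zeta_1$, and Section 4.5 compares it with linearized Eckart theory. Section 5 summarizes the results.

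\section{Brief review of $f(R,T)$ gravity with bulk viscosity}

We use units with $8\pi G=1$ and unit speed of light. The fluid has four-velocity $u$, expansion $\theta=\nabla_\mu u^\mu$, density $\rho$ and total pressure $\bar p=(\gamma-1)\rho+\Pi$. Throughout we assume
\[
\alpha>-1/4,\qquad 0\le\gamma\le2,\qquad \zeta_1>0 .
\]
For a spacetime metric $\mathbf g$ of signature $(-+++)$, the field equations of \cite{sk} read
\begin{equation}\label{einstein}
G_{\mu\nu}=(e+P)u_\mu u_\nu+P\,\mathbf g_{\mu\nu},\qquad e=(1+3\alpha)\rho-\alpha\bar p,\qquad P=(1+3\alpha)\bar p-\alpha\rho .
\end{equation}
The map $(\rho,\bar p)\mapsto(e,P)$ has determinant $(1+2\alpha)(1+4\alpha)>0$, so we may use $e$ and $P$ as unknowns. The Bianchi identities give
\begin{equation}\label{euler}
u(e)=-(e+P)\theta,\qquad (e+P)u^\nu\nabla_\nu u_\mu+\partial_\mu P+u_\mu\,u(P)=0 ,
\end{equation}
where $u(\cdot)$ is the derivative along the flow.

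Eckart's law with $\zeta=\zeta_1\theta/3$ is $\Pi=-\zeta_1\theta^2/3$. It is equivalent to $P=ce-\beta\theta^2/3$, where
\begin{equation}\label{cbeta}
c=\frac{(1+2\alpha)\gamma}{1+4\alpha-\alpha\gamma}-1\le1,\qquad
\beta=\frac{(1+2\alpha)(1+4\alpha)\zeta_1}{1+4\alpha-\alpha\gamma}>0 .
\end{equation}
The power-law solutions (43)--(46) of \cite{sk} are
\begin{equation}\label{bg}
a\propto t^{1/(1+q)},\qquad e=3H^2,\qquad P=we,\qquad w=c-\beta,\qquad q=\frac{1+3w}{2}.
\end{equation}
We consider the decelerating ones, so that $-1/3<w<1$.

Eckart's theory is acausal and has unphysical instabilities \cite{hl}. The usual remedy is to let the viscous pressure relax in a finite time \cite{is}; nonlinear versions are discussed in \cite{mm,gavassino}. We put $\varpi=P/e$, fix a constant $b$ with $\max(w,0)<b\le1$, and adopt the law
\begin{equation}\label{law}
\Pi=-\frac{\zeta_1}{3}\Theta^2,\qquad \Theta=\theta+\frac{u(\varpi)}{(1+\varpi)(b-\varpi)}>0 .
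\end{equation}
It coincides with Eckart's law when $\varpi$ is constant along the flow. Hence \eqref{bg} is still an exact solution. The first relation in \eqref{law} expresses $\Theta$ algebraically as $\Theta=\sqrt{3(ce-P)/\beta}$. With $S=be-P$, the second relation and the energy equation become
\begin{equation}\label{PS}
\frac{u(P)}{b(e+P)}+\theta=\Big(1-\frac{\varpi}{b}\Big)\Theta,\qquad u(S)=-(1+\varpi)\Theta S .
\end{equation}

The principal part of \eqref{euler} and \eqref{PS} is that of a perfect fluid with sound speed $\sqrt b\le1$, with $S$ in the place of the entropy. The extra terms contain no derivatives, and the right side of \eqref{einstein} is conserved. The standard theory in wave coordinates therefore applies \cite{cb,bdn}. Smooth data that satisfy the constraints and lie near \eqref{bg} have a unique maximal globally hyperbolic development, which depends continuously on the data on compact time intervals.

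\section{Metric and field equations}

From now on $a$ and $H$ denote the functions of the background \eqref{bg}. We use the time $\tau=\ln a$, write a prime for $d/d\tau$, and set
\[
\lambda=\frac1{aH},\qquad\text{so that}\qquad \lambda'=q\lambda,\qquad \lambda\to\infty .
\]
Space is $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, and $\av{\cdot}$ is the average with respect to $d^3x$. We write the metric, the second fundamental form of the slices and the four-velocity as
\begin{gather}
\mathbf g=-\frac{N^2}{H^2}d\tau^2+a^2g_{ij}(dx^i+X^id\tau)(dx^j+X^jd\tau),\label{metric}\\
K_{ij}=a^2H\big[(1+\eta)g_{ij}+\Sigma_{ij}\big],\qquad u=W\mathbf n+a^{-1}v^i\partial_i,\qquad W=\sqrt{1+v^iv_i}.\notag
\end{gather}
Here $\mathbf n$ is the future unit normal, $\Sigma$ is trace-free, and Latin indices are moved with $g$. The gauge conditions are
\begin{equation}\label{gauge}
\eta=\eta(\tau),\qquad g^{ij}\Gamma^l_{ij}=0,\qquad \av N=1,\qquad \av X=0 .
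\end{equation}
The matter variables are normalized by
\[
P=3H^2(w+y),\quad S=3H^2(b-w)(1+s),\quad e=3H^2(1+\delta),\quad e+P=3H^2h,\quad \Theta=3H\chi .
\]
Thus $b\delta=y+(b-w)s$ and $h=1+w+\delta+y$, while $\varpi$ and $\chi$ are smooth functions of $(y,s)$. On the background, $g$ is the identity matrix $\mathbf 1$, $N=\chi=1$, and $\eta,\Sigma,X,y,s,v$ vanish.

Let $\partial_0=\partial_\tau-X^j\partial_j$ act on components. The constraint and evolution equations for \eqref{einstein} are
\begin{align}
\lambda^2R(g)&=6(\delta+hv^iv_i)+\Sigma^{ij}\Sigma_{ij}-12\eta-6\eta^2,\qquad \nabla^j\Sigma_{ij}=-3\lambda^{-1}hWv_i,\label{constr}\\
\partial_0g_{ij}&=2N\Sigma_{ij}+2\big(N(1+\eta)-1\big)g_{ij}+2g_{l(i}\partial_{j)}X^l,\label{geq}\\
\partial_0\Sigma_{ij}&=\big(q-1-N(1+\eta)\big)\Sigma_{ij}+2N\Sigma_{il}\Sigma^l_j+2\Sigma_{l(i}\partial_{j)}X^l\notag\\
&\quad+\big[\lambda^2\big(\nabla_i\nabla_jN-NR_{ij}(g)\big)+3Nhv_iv_j\big]^{\rm TF},\label{Seq}\\
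\lambda^2g^{ij}\partial_i\partial_jN&=NQ+3\eta'-3(1+q)(1+\eta),\label{lapse}
\end{align}
where TF denotes the trace-free part and
\[
Q=3(1+\eta)^2+\Sigma^{ij}\Sigma_{ij}+\tfrac32(1+3w+\delta+3y)+3hv^iv_i .
\]
Differentiating the harmonic condition in time and using the momentum constraint, we get
\begin{equation}\label{shift}
g^{ij}\partial_i\partial_jX^l=2N\Sigma^{ij}\Gamma^l_{ij}-2\Sigma^{il}\partial_iN+6\lambda^{-1}NhWv^l+(1+\eta)g^{il}\partial_iN .
\end{equation}
In harmonic coordinates, $R_{ij}(g)$ equals $-\frac12g^{kl}\partial_k\partial_lg_{ij}$ plus terms quadratic in $\partial g$.

For the fluid we introduce $\cT=\partial_0+\lambda(N/W)v^j\partial_j$, so that $u=(HW/N)\cT$. We have $u_i=av_i$ and
\[
\theta=\frac HN\big[\partial_0W+3N(1+\eta)W+\lambda g^{ij}\partial_i(Nv_j)\big],\qquad
u^\nu\nabla_\nu u_i=u(u_i)-\tfrac12u^\mu u^\nu\partial_i\mathbf g_{\mu\nu}.
\]
Equations \eqref{euler} and \eqref{PS} then take the form
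\begin{align}
&\cT s=3(1+s)\Big[1+w-\frac NW(1+\varpi)\chi\Big],\label{seq}\\
&\frac{W}{bh}\cT y+\partial_0W+\lambda g^{ij}\partial_i(Nv_j)\notag\\
&\qquad=\frac{3(1+w)(w+y)W}{bh}+3N\Big(1-\frac\varpi b\Big)\chi-3N(1+\eta)W,\label{yeq}\\
&\cT v_i+\frac{v_i}{h}\cT y+\frac{\lambda N}{Wh}\partial_iy\notag\\
&\qquad=\Big(\frac{3(1+w)(w+y)}{h}-1\Big)v_i-\lambda W\partial_iN+\frac{\lambda N}{2W}v^jv^l\partial_ig_{jl}+v_j\partial_iX^j .\label{veq}
\end{align}
Put $U=(y,v_1,v_2,v_3)$ and $B^{li}=g^{li}-v^lv^i/W^2$, and contract \eqref{veq} with $hWB^{li}$. Since $B^{li}v_i=v^l/W^2$, the terms of \eqref{yeq} and \eqref{veq} that contain derivatives of $U$ become $A^0\partial_0U+\lambda A^j\partial_jU$, with the symmetric matrices
\begin{equation}\label{A}
A^0=\begin{pmatrix}W/(bh)&v^i/W\\ v^l/W&hWB^{li}\end{pmatrix}>0,\qquad
A^j=N\begin{pmatrix}v^j/(bh)&g^{ji}\\ g^{lj}&hv^jB^{li}\end{pmatrix}.
\end{equation}

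The gauge \eqref{gauge} can always be imposed near the background. The linearized mean curvature operator of a slice is $H^2(\lambda^2\Delta_g-Q)$, which is invertible because $Q$ is close to $3(1+q)$. By the implicit function theorem, a spacetime close to \eqref{bg} near a given time contains a nearby slice of constant mean curvature, and this slice belongs to a smooth family of such slices. The lapse of the family has a fixed sign by the maximum principle, so the family is a foliation. On each leaf, harmonic coordinates $x^i+\phi^i$ with small periodic $\phi^i$ are found from the linear equation $\Delta_g(x^i+\phi^i)=0$. Relabelling the leaves gives $\av N=1$, and a time-dependent translation gives $\av X=0$.

\section{Solution of the perturbed field equations}

\subsection{Preliminary estimates}

Let $\|\cdot\|_j$ be the norm of $H^j(\mathbb T^3)$ and $(\cdot,\cdot)$ the $L^2$ product. From here on $\nabla$, $\dv$, $\curl$ and $\Delta$ are the flat operators, and $v=(v_1,v_2,v_3)$. We measure the perturbation by
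\begin{gather*}
\cD=\|s-\av s\|_3,\qquad \cN_m=\cD+\lambda\|y-\av y\|_3+\lambda\|v\|_3,\\
\cN=\cN_m+|\eta|+|\av y|+|\av s|+\|\Sigma\|_3+\lambda\|g-\av g\|_4 .
\end{gather*}
The operator $\lambda\partial_i$ is the spatial derivative in units of the Hubble radius. Thus $\cN$ controls the density contrast and the shear and velocity gradient divided by $H$.

In Sections 4.1 and 4.2 we consider a smooth solution on an interval where
\[
\epsilon:=\cN+|\av g-\mathbf 1|+\lambda^{-1}
\]
is small. We write $O_j(F)$ for a term whose $H^j$ norm is $\lesssim F$. Implicit constants do not depend on $\lambda$ or on the solution. We use freely that $H^2$, $H^3$ and $H^4$ are algebras, that $H^2$ functions multiply $H^0$ and $H^1$, and that
\begin{equation}\label{comm}
\|[\partial^I,\phi]\partial F\|_0\lesssim\|\partial\phi\|_2\|F\|_{|I|},\qquad |I|\le3 .
\end{equation}

If $\av\phi=0$ and $g^{kl}\partial_k\partial_l\phi=F$, then $\|\phi\|_{j+2}\lesssim\|F-\av F\|_j$ for $j=0,3$. This follows from the flat estimate, because $g-\mathbf 1=O_4(\epsilon)$. We apply it to \eqref{lapse}, where $Q-\av Q=O_3(\cD+\epsilon\cN)$ and the term $\lambda^{-2}(N-1)Q$ can be absorbed, and then to \eqref{shift}. The result is
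\begin{equation}\label{ell}
\lambda^2\|N-1\|_5\lesssim\cD+\epsilon\cN,\qquad \lambda\|X\|_5\lesssim\epsilon\cN,\qquad |\eta'|\lesssim\cN ,
\end{equation}
the last bound being read off from \eqref{lapse}. An integration by parts gives $|\av{R(g)}|\lesssim\|\partial g\|_0^2\lesssim\lambda^{-2}\cN^2$. The Hamiltonian constraint therefore implies
\begin{equation}\label{ham}
2\eta=\av\delta+O(\cN^2),\qquad \lambda^2R(g)=O_3(\cD+\epsilon\cN).
\end{equation}

Define $M=(A^0)^{-1}A^j\partial_j$. In \eqref{yeq} we may replace the undifferentiated factors $N$ and $W$ on the right by $1$, and drop the terms with $\partial_iN$ and $\partial_0g$, at the cost of $O_3(\lambda^{-2}\cN)$. The off-diagonal blocks of $A^0$ are $O_3(\lambda^{-1}\cN)$. Using \eqref{ell} in \eqref{veq}, we obtain
\begin{equation}\label{Ueq}
\partial_0U+\lambda MU=G+\mathcal R,\qquad \lambda\|\mathcal R\|_3\lesssim\cD+\epsilon\cN,
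\end{equation}
where
\[
G=\big(G_0,\,-(1-3w)v\big),\qquad G_0=3(1+w)(w+y)+3h(b-\varpi)\chi-3bh(1+\eta).
\]
The coefficients of $M$ differ by $O_3(\epsilon)$ from those of the constant operator
\[
L(y,v)=\Big(b(1+w)\dv v,\ \frac{\nabla y}{1+w}\Big),\qquad L^2(y,v)=b\,(\Delta y,\ \nabla\dv v).
\]

Equations \eqref{geq}, \eqref{seq} and \eqref{Ueq} show that $\partial_\tau(g,s,U)=O_2(\cN)$, and \eqref{Seq} gives $\partial_\tau\Sigma=O_2(\lambda\cN)$. Hence $\partial_\tau Q=O_0(\lambda\cN)$. We divide \eqref{lapse} by $\lambda^2$, differentiate in $\tau$ and apply the elliptic estimate with $j=0$, in which spatial constants drop out. This yields $\partial_\tau N=O_2(\lambda^{-1}\cN)$. Consequently
\begin{equation}\label{Mdot}
[\partial_0,M]=C^j\partial_j\quad\text{with}\quad C^j=O_2(\cN),\qquad
|\partial_\tau A^0|+|\partial_j(X^jA^0)|+\lambda|\partial_jA^j|\lesssim\cN .
\end{equation}
The last bound holds although $\lambda\nabla s$ need not be small, because $s$ enters $A^j$ only in terms that have a factor $v$.

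Finally we expand the sources. Put $r=y-w\delta$ and $\psi=\delta/2-r/(2\beta)$. To first order $\varpi=w+r$ and $\chi=1+\psi$, so that
\begin{equation}\label{lin}
\begin{aligned}
\cT s&=-3r-3(1+w)\psi+O_3(\epsilon\cN),\\
G_0&=-3wr+3(1+w)\big[(b-w)\psi-b\eta\big]+O_3(\cN^2).
\end{aligned}
\end{equation}
We introduce the constants
\begin{equation}\label{sigma}
\sigma=w(1+w)+\beta(1-w),\qquad \kappa_0=\frac{3(1+w)(b-w)}{2\beta}>0,
\end{equation}
and the three exponents
\begin{equation}\label{kappas}
\kappa_d=\frac{3(b-w)\sigma}{2b\beta},\qquad \kappa_v=\frac{1-9w}{2}=2-3q,\qquad \kappa_s=\frac{\kappa_0-\kappa_d}{2}-3w .
\end{equation}
When \eqref{lin} is written in terms of $(y,s,\eta)$, the coefficient of $s$ in $\cT s$ is $-\kappa_d$, and the coefficient of $y$ in $G_0$ is $-(\kappa_0-\kappa_d)$.

\subsection{Evolution of the perturbations}

\subsubsection{Spatial averages}

We average \eqref{Ueq} and \eqref{lin}. Since $\av{LU}=0$, we have $\av{\lambda MU}=O(\epsilon\cN)$. Also $\av{\cT s}=\av s'+O(\cN^2)$. Forming the combinations $\delta$ and $r$, we find
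\[
\av\delta'=-3\av r-3(1+w)\eta+O(\epsilon\cN),\qquad \av r'=3(1+w)(b-w)(\av\psi-\eta)+O(\epsilon\cN).
\]
By \eqref{ham} this is
\[
\av\delta'=-(1+q)\av\delta-3\av r+O(\epsilon\cN),\qquad \av r'=-\kappa_0\av r+O(\epsilon\cN).
\]
Fix $0<\kappa_h<\min(1+q,\kappa_0)$. For a sufficiently large constant $C_h$, the energy $E_h=\av\delta^2+C_h\av r^2$ satisfies
\begin{equation}\label{Eh}
E_h'\le-2\kappa_hE_h+O(\epsilon\cN^2).
\end{equation}

\subsubsection{Density perturbations}

The spatial coefficients of $\cT$ are $O_3(\cN)$. By \eqref{comm} and an integration by parts, every function $\phi$ obeys
\begin{equation}\label{transport}
\big(\|\partial^I\phi\|_0^2\big)'=2(\partial^I\phi,\partial^I\cT\phi)+O\big(\cN\|\phi\|_{|I|}^2\big),\qquad |I|\le3 .
\end{equation}
Since $\nabla y=O_2(\lambda^{-1}\cN)$, equation \eqref{lin} gives $\nabla\cT s=-\kappa_d\nabla s+O_2(\epsilon\cN)$. Therefore $E_d=\|\nabla s\|_2^2$, which is comparable to $\cD^2$, satisfies
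\begin{equation}\label{Ed}
E_d'=-2\kappa_dE_d+O(\epsilon\cN^2).
\end{equation}

\subsubsection{Vorticity}

The curl of \eqref{veq} loses a derivative through $v\cT y$, and it contains the large term $\lambda\nabla h\times\nabla y$. A suitable weight removes both difficulties. Let $h_*$ be the function $h(y,s)$ evaluated at $(\av y,s)$, and put
\[
F=h^{b/(1+b)}h_*^{1/(1+b)},\qquad \xi=\lambda Fv=(1+w)\lambda v+O_3(\cN^2).
\]
We have $\partial h/\partial y=(1+b)/b$, $\cT s=O_3(\cN)$ and $\av y'=O(\cN)$. Hence $\cT\ln F=h^{-1}\cT y+O_3(\cN)$. Since $q-1+3w=-\kappa_v$, equation \eqref{veq} becomes
\begin{equation}\label{xi}
\cT\xi=-\kappa_v\xi-\lambda^2F_1\nabla y-\lambda^2F_2\nabla N+O_3(\cN^2),
\end{equation}
where
\[
F_1=\frac{FN}{Wh}=1+O_3(\lambda^{-1}\cN),\qquad F_2=FW=1+w+O_3(\cN).
\]
The bound on $F_1$ uses $h-h_*=O_3(\lambda^{-1}\cN)$. Together with \eqref{ell}, these bounds show that $\lambda^2\nabla F_1\times\nabla y$ and $\lambda^2\nabla F_2\times\nabla N$ are $O_2(\cN^2)$. The averages of the two gradient terms in \eqref{xi} are $O(\cN^2)$, because the constant parts of $F_1$ and $F_2$ do not contribute. Thus
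\[
\cT\curl\xi=-\kappa_v\curl\xi+O_2(\cN^2),\qquad \av\xi'=-\kappa_v\av\xi+O(\cN^2).
\]
By \eqref{transport}, the energy $E_v=\|\curl\xi\|_2^2+|\av\xi|^2$ satisfies
\begin{equation}\label{Ev}
E_v'=-2\kappa_vE_v+O(\epsilon\cN^2).
\end{equation}
The linear part of this relation is the classical law that vorticity scales as $a^{3w-2}$, and so as $a^{-\kappa_v}$ in units of $H$ (see \cite{tsagas}).

\subsubsection{Sound waves}

We cannot estimate $\lambda U$ directly, since its source $\lambda G_0$ is large. We work instead with
\[
Z=(Z_0,Z_v)=\lambda MU-G=O_2(\cN).
\]
By \eqref{Ueq} we have $\partial_0U=-Z+\mathcal R$, and hence
\[
\partial_0Z+\lambda MZ=q(Z+G)-\partial_0G+\lambda M\mathcal R+\lambda[\partial_0,M]U .
\]
The last two terms are $O_2(\cD+\epsilon\cN)$ by \eqref{Ueq} and \eqref{Mdot}. By \eqref{lin}, each of $G$ and $\partial_0s$ is a spatial constant of size $O(\cN)$ plus $O_2(\cD+\epsilon\cN)$. The quantity $\eta'$ is such a constant too. The chain rule for $\partial_0G$ then gives
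\begin{equation}\label{Zeq}
\partial_0Z+\lambda MZ=-(d_0Z_0,\ d_1Z_v)+z(\tau)+O_2(\cD+\epsilon\cN),\qquad |z|\lesssim\cN,
\end{equation}
with
\[
d_0=\kappa_0-\kappa_d-q,\qquad d_1=1-3w-q,\qquad d_0+d_1=2\kappa_s .
\]

We apply $M^2$ to \eqref{Zeq}. This operator commutes exactly with $\lambda M$ and annihilates $z(\tau)$. As maps from $H^2$ to $L^2$, the difference $M^2-L^2$ has norm $O(\epsilon)$, and $[\partial_0,M^2]$ has norm $O(\cN)$ by \eqref{Mdot}. Thus $Y=M^2Z$ obeys
\[
\partial_0Y+\lambda MY=-b\,(d_0\Delta Z_0,\ d_1\nabla\dv Z_v)+O_0(\cD+\epsilon\cN).
\]
Set
\[
V_0=\frac{b}{1+w}\|\Delta Z_0\|_0^2,\qquad V_1=b^2(1+w)\|\nabla\dv Z_v\|_0^2 .
\]
Then $(A^0Y,Y)=V_0+V_1+O(\epsilon\cN^2)$. The symmetry of \eqref{A} and the bounds \eqref{Mdot} give
\[
(A^0Y,Y)'=-2d_0V_0-2d_1V_1+O(\cD\cN+\epsilon\cN^2).
\]

A small correction averages the two rates. Let $J=\lambda^{-1}(\Delta Z_0,\dv Z_v)=O(\epsilon\cN^2)$. Equation \eqref{Zeq} implies $\lambda^{-1}\partial_\tau Z=-LZ+O_1(\epsilon\cN)$, so that
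\[
J'=-qJ-\lambda^{-1}(\nabla\partial_\tau Z_0,\nabla\dv Z_v)+\lambda^{-1}(\Delta Z_0,\dv\partial_\tau Z_v)=\frac{V_1-V_0}{b}+O(\epsilon\cN^2).
\]
The energy $E_s=(A^0Y,Y)+b(d_1-d_0)J$ therefore satisfies
\begin{equation}\label{Es}
E_s=V_0+V_1+O(\epsilon\cN^2),\qquad E_s'=-2\kappa_sE_s+O(\cD\cN+\epsilon\cN^2).
\end{equation}

\subsubsection{Gravitational waves}

Let $m=g-\av g$. By \eqref{ell} and \eqref{ham}, equations \eqref{geq} and \eqref{Seq} give $|\av g'|\lesssim\cN$ and
\begin{equation}\label{wave}
\begin{aligned}
\partial_0m&=2N\Sigma-2\av\Sigma+O_4(\lambda^{-1}\epsilon\cN),\\
\partial_0\Sigma&=(q-2)\Sigma+\tfrac12\lambda^2Ng^{kl}\partial_k\partial_lm+O_3(\cD+\epsilon\cN).
\end{aligned}
\end{equation}
Write $\Sigma_I=\partial^I\Sigma$ and $m_I=\partial^Im$. Using the Euclidean product of matrices, define
\[
E_g=\sum_{|I|\le3}\int\Big(|\Sigma_I|^2+\frac{\lambda^2}{4}g^{kl}\partial_km_I\cdot\partial_lm_I+\Sigma_I\cdot m_I\Big)d^3x .
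\]
For large $\lambda$ this is comparable to $\|\Sigma\|_3^2+\lambda^2\|m\|_4^2$.

When we apply $\partial^I$ to \eqref{wave}, the commutator $\lambda^2[\partial^I,Ng^{kl}]\partial_k\partial_lm$ is $O_0(\cN^2)$ by \eqref{comm}, since $\partial(Ng^{kl})=O_2(\lambda^{-1}\cN)$. The commutator $[\partial^I,N]\Sigma$ is $O_1(\lambda^{-2}\cN^2)$, and the terms with $X$ contribute $O(\|X\|_5\cN^2)$ to $E_g'$. Up to $O(\cD\cN+\epsilon\cN^2)$, the three integrals in $E_g$ have the derivatives
\begin{gather*}
2(q-2)\|\Sigma_I\|_0^2+\lambda^2(N\Sigma_I,g^{kl}\partial_k\partial_lm_I),\\
\tfrac q2\lambda^2\|\nabla m_I\|_0^2+\lambda^2\big(\partial_k(N\Sigma_I),g^{kl}\partial_lm_I\big),\\
2\|\Sigma_I-\av{\Sigma_I}\|_0^2-\tfrac12\lambda^2\|\nabla m_I\|_0^2 .
\end{gather*}
The two mixed terms add up to $-\lambda^2(N\Sigma_I,\partial_kg^{kl}\partial_lm_I)=O(\cN^3)$. Summing, we get
\begin{equation}\label{Eg}
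E_g'\le-2\kappa_gE_g+O(\cD\cN+\epsilon\cN^2),\qquad \kappa_g=1-q .
\end{equation}

\subsection{Stability and instability}

The five energies together control $\cN$. By \eqref{ham}, $E_h$ controls $\av y$, $\av s$ and $\eta$ up to $O(\cN^2)$. Since $L^2Z=\lambda L^3U+O_0(\cD+\epsilon\cN)$, we have
\[
\lambda\|y-\av y\|_3+\lambda\|\dv v\|_2\lesssim\sqrt{V_0+V_1}+\cD+\epsilon\cN .
\]
Moreover $\lambda\|\curl v\|_2+\lambda|\av v|\lesssim\sqrt{E_v}+\cN^2$, and the divergence, curl and average of $v$ determine $\|v\|_3$. For $0<\vartheta\le1$ put
\[
E=E_h+E_d+E_v+\vartheta E_s+\vartheta E_g .
\]
It follows that $\vartheta\cN^2+\cD^2\lesssim E\lesssim\cN^2$, with constants independent of $\vartheta$. In particular $\vartheta\cD\cN\lesssim\sqrt\vartheta\,E$. Denote the five summands of $E$ by $\tilde E_j$. Relations \eqref{Eh}, \eqref{Ed}, \eqref{Ev}, \eqref{Es} and \eqref{Eg} become
\begin{equation}\label{system}
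|\tilde E_j'+2\kappa_j\tilde E_j|\le\omega E\quad(j=d,v,s),\qquad \tilde E_j'+2\kappa_j\tilde E_j\le\omega E\quad(j=h,g),
\end{equation}
where $\omega\lesssim\sqrt\vartheta+\epsilon/\vartheta$. We can make $\omega$ as small as we wish by first fixing $\vartheta$ and then requiring $\epsilon\le\epsilon_0$ for a small $\epsilon_0$. All summands are nonnegative, except that we only know $\tilde E_s\ge-O(\epsilon)E$.

The solution and the gauge continue as long as $\epsilon\le\epsilon_0$. To see this, consider a bounded time interval, on which $\lambda$ is bounded, and let $j>3$. Equations \eqref{lapse} and \eqref{shift} bound $N$ and $X$ in $H^{j+2}$ by a multiple of $1+\|g\|_{j+1}+\|(\Sigma,s,U)\|_j$. The Lipschitz norms of $\partial g$, $\Sigma$, $s$ and $U$ are already bounded. The usual energy and Moser estimates for \eqref{geq}, \eqref{Seq}, \eqref{seq} and the symmetric system \eqref{A} then give a linear differential inequality for the energy of order $j$, as in \cite{am}. Hence the solution extends smoothly to the end of the interval, where the local construction of Sections 2 and 3 can be restarted.

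We now arrive at the main result.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\alpha>-1/4$, $0\le\gamma\le2$ and $\zeta_1>0$, and suppose that the solution \eqref{bg} has $q>0$. Consider equations \eqref{einstein} and \eqref{law} on $\mathbb T^3$ with $\max(w,0)<b\le1$. Let $\kappa_*=\min(\kappa_d,\kappa_v,\kappa_s)$, with the exponents given by \eqref{kappas}.}

\emph{(I) Suppose $\kappa_*>0$. Fix $t_0>0$ and $0<\kappa<\min(\kappa_*,\kappa_0,1-q)$. Then all smooth data that satisfy the constraints, and are sufficiently close in $H^{10}$ to the data of \eqref{bg} at $t_0$, have a future causally geodesically complete development. From a fixed time $\tau_1$ on, it has the form \eqref{metric}, \eqref{gauge}, and there is a constant positive definite matrix $g_\infty$ such that}
\begin{equation}\label{decay}
\cN(\tau)+\|g(\tau)-g_\infty\|_4\le C\,\cN(\tau_1)\Big(\frac{a(\tau)}{a(\tau_1)}\Big)^{-\kappa},\qquad\tau\ge\tau_1 .
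\end{equation}
\emph{Both $\cN(\tau_1)$ and $g_\infty-\mathbf 1$ tend to zero with the initial perturbation.}

\emph{(II) Suppose $\kappa_*<0$. Then there is $\epsilon_1>0$ with the following property. At every sufficiently late time there are smooth data, satisfying the constraints and arbitrarily close to \eqref{bg} in any given Sobolev norm, whose development reaches $\cN_m\ge\epsilon_1$.}

\medskip
\noindent\emph{Case I: Proof for $\kappa_*>0$}
\medskip

Since $\kappa_v>0$, we have $q<2/3$ and $\kappa_g>0$. Choose $\kappa_h>\kappa$, and then $\vartheta$ and $\epsilon_0$ so small that the sum of \eqref{system} gives $E'\le-2\kappa E$. Fix $\tau_1$ later than $t_0$ with $\lambda(\tau_1)\ge4/\epsilon_0$.

By continuous dependence, the perturbed solution exists beyond $\tau_1$ and is $C^7$-close to the background there. We impose the gauge \eqref{gauge}. Then $\cN(\tau_1)$ and $|\av g(\tau_1)-\mathbf 1|$ tend to zero with the initial perturbation.

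While $\epsilon\le\epsilon_0$, the inequality for $E$ gives the bound on $\cN$ in \eqref{decay}. As $|\av g'|\lesssim\cN$, the matrix $\av g$ moves by at most $C\cN(\tau_1)$. For small data it follows that $\epsilon\le\epsilon_0/2$. By continuity and the continuation property, these bounds hold for all $\tau\ge\tau_1$. In particular $\av g$ has a limit $g_\infty$, and \eqref{decay} follows.

It remains to prove completeness. Take a future-directed causal geodesic with affine parameter $\ell$ and tangent $\mathcal E\mathbf n+\mathbf k$, where $\mathbf k$ is tangent to the slices and $|\mathbf k|\le\mathcal E$. The geodesic equation gives
\[
\frac{d\mathcal E}{d\ell}=-K(\mathbf k,\mathbf k)-\mathcal E\,\mathbf k(\ln N),\qquad \frac{d\tau}{d\ell}=\frac{H\mathcal E}{N}.
\]
The form $K$ is positive definite, so \eqref{ell} yields $d\ln\mathcal E/d\tau\le C\lambda^{-1}\cN$. This is integrable, and so $\mathcal E$ is bounded. The slices are compact, so the geodesic reaches every value of $\tau$. Its affine length $\int N\,d\tau/(H\mathcal E)$ is therefore infinite. \hfill$\square$

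\medskip
\noindent\emph{Case II: Proof for $\kappa_*<0$}
\medskip

We have $\kappa_h>0>\kappa_*$. Also $\kappa_g>\kappa_*$: this is clear for $q\le1$, and for $q>1$ it follows from $1-q>2-3q$. Choose $\nu>0$ such that $\kappa_*<-\nu<\kappa_j$ for every $\kappa_j\ne\kappa_*$. Let $E_u$ be the sum of those $\tilde E_j$ for which $\kappa_j=\kappa_*$, and put $\Phi=E_u-(E-E_u)$. The summands of $E_u$ obey the two-sided bound in \eqref{system}. For small $\vartheta$ and $\epsilon_0$ we therefore have
\begin{equation}\label{cone}
\Phi'\ge2\nu\Phi+c_0E
\end{equation}
with a constant $c_0>0$, as long as $\epsilon\le\epsilon_0$.

We construct data with $\Phi>0$ at any time $\tau_1$ for which $\lambda(\tau_1)\ge4/\epsilon_0$. Let $\mu>0$ be a small amplitude and take $\eta=y=0$. Choose $g$ and $\Sigma$ as follows.
\begin{itemize}
\item If $\kappa_*=\kappa_d$, take $g=\operatorname{diag}(\phi^4,\phi^2,\phi^2)$ with $\phi=1+\mu\lambda^{-2}\cos x^1$, and $\Sigma=0$.
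\item If $\kappa_*=\kappa_v$, take $g=\mathbf 1$ and $\Sigma_{12}=\Sigma_{21}=\mu\lambda^{-2}\sin x^1$, the other components being zero.
\item If $\kappa_*=\kappa_s$, take $g=\mathbf 1$ and $\Sigma=\mu\lambda^{-2}\sin x^1\operatorname{diag}(1,-1,0)$.
\end{itemize}
In each case the mean curvature is constant and the coordinates are harmonic. The constraints \eqref{constr} are algebraic equations for $(s,v)$ with invertible Jacobian at zero, so they have a smooth solution for small $\mu$.

In the first case $v=0$ and $\delta=\frac23\mu\cos x^1+O(\mu^2)$. Hence $E_d\gtrsim\mu^2$, while the other summands of $E$ are $O(\vartheta\mu^2+\mu^4)$. In the other two cases $s=O(\mu^2)$, and to first order $\lambda v$ has the single component $-\mu\cos x^1/(3+3w)$, along $x^2$ or along $x^1$ respectively. Hence $E_v\gtrsim\mu^2$ or $E_s\gtrsim\mu^2$, while the other energies are $O(\epsilon\mu^2)$. So $\Phi(\tau_1)>0$ in all cases, if $\vartheta$ and then $\epsilon_0$ were chosen small enough.

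By \eqref{cone}, $\Phi$ stays positive and grows at least like $a^{2\nu}$. Since $\Phi\lesssim\cN^2$, the quantity $\epsilon$ reaches $\epsilon_0$ at a first finite time $\tau_2$. Integration of \eqref{cone} gives
\[
\int_{\tau_1}^{\tau_2}\exp\big(2\nu(\tau_2-\tau)\big)\,\cN(\tau)^2\,d\tau\lesssim\cN(\tau_2)^2 .
\]
By the Cauchy--Schwarz inequality, $|\av g(\tau_2)-\av g(\tau_1)|\lesssim\int_{\tau_1}^{\tau_2}\cN\,d\tau\lesssim\cN(\tau_2)$. For small $\mu$ it follows that $\cN(\tau_2)\gtrsim\epsilon_0$. Finally, $\Phi>0$ implies $\cN^2\lesssim E_u\lesssim\cN_m^2+\epsilon\cN^2$. Thus $\cN_m(\tau_2)$ is bounded below by a constant $\epsilon_1>0$ that is independent of $\mu$ and $\tau_1$. \hfill$\square$

\subsection{Dependence on $\alpha$ and $\zeta_1$}

The signs of $\kappa_d$ and $\kappa_v$ do not depend on $b$. For $b=1$ the third exponent is
\[
\kappa_s=\frac{3(1+w)}{4\beta}\big[(1-w)(1-c)-2\beta w\big].
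\]
It is positive whenever $c\le3/4$ and $w<1/9$. This is clear for $w\le0$, and for $w>0$ we have $(1-w)(1-c)>2/9>2\beta w$. For $b=1$ and $c\le3/4$, the condition $\kappa_*>0$ thus reduces to
\begin{equation}\label{criterion}
q<\frac23\qquad\text{and}\qquad \sigma=2\beta^2-3c\beta+c(1+c)>0 .
\end{equation}

If $c\ge0$, then $\sigma>0$. This follows from \eqref{sigma} when $w\ge0$, and from $\sigma=(1+w)c-2\beta w$ when $w<0$. If $c<0$, then $\sigma$ increases with $\beta$ and changes sign at
\[
\beta_*=\frac{3c+\sqrt{c^2-8c}}{4}.
\]
Deceleration means $\beta<c+1/3$, and at $\beta=c+1/3$ we have $\sigma=\frac43(c+\frac16)$. These facts give Table 1. For dust, \eqref{cbeta} reads $c=-\alpha/(1+3\alpha)$ and $\beta=(1+2\alpha)(1+4\alpha)\zeta_1/(1+3\alpha)$.

\begin{center}
\textbf{Table 1}: Nonlinear stability for $b=1$ and $0<\beta<c+1/3$.\\[2mm]
\begin{tabular}{|c|c|c|c|}\hline
Range of $c$ & Range of $\alpha$ for dust & Stable & Unstable\\\hline
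$-1/3<c\le-1/6$ & $\alpha\ge1/3$ & none & all $\beta$\\\hline
$-1/6<c<0$ & $0<\alpha<1/3$ & $\beta>\beta_*$ & $\beta<\beta_*$\\\hline
$0\le c\le1/9$ & $-1/12\le\alpha\le0$ & all $\beta$ & none\\\hline
$1/9<c\le3/4$ & $-3/13\le\alpha<-1/12$ & $\beta>c-1/9$ & $\beta<c-1/9$\\\hline
\end{tabular}
\end{center}

In GR we have $c=\gamma-1$ and $\beta=\zeta_1$. The table shows that viscous dust is stable for every $0<\zeta_1<1/3$. Viscous radiation is stable for $2/9<\zeta_1<2/3$, which realizes every exponent $3/5<n<1$, and it is unstable for $0<\zeta_1<2/9$.

Stabilization by a small viscosity does not require $b=1$. We have $\kappa_0-\kappa_d=(1-c/b)\kappa_0+3w(b-w)/b$, so $\kappa_s\to+\infty$ as $\beta\to0$ whenever $b>c$. For $0\le c\le1/9$ and any $c<b\le1$, the solution is therefore stable for all sufficiently small $\zeta_1>0$.

\subsection{Comparison with Eckart's law}

The two conditions \eqref{criterion} do not come from the relaxation term. To see this, we linearize the original law $P=ce-\beta\theta^2/3$ in the same gauge. For a Fourier mode with wave vector $k\ne0$, put $V=\lambda\dv v$. Equations \eqref{euler} and \eqref{lapse} give
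\begin{gather*}
\delta'=3w\delta-3y-(1+w)\big(V+3(N-1)\big),\qquad V'=-\kappa_vV+\lambda^2|k|^2\Big(N-1+\frac{y}{1+w}\Big),\\
y=c\delta-\tfrac23\beta V,\qquad (\lambda^2|k|^2+3+3q)(N-1)=-\tfrac32(\delta+3y).
\end{gather*}
We eliminate $V$ and $N$. Up to terms with coefficients $O(\lambda^{-2})$, the result is
\[
\delta'=-\frac{3\sigma}{2\beta}\delta+C_1y,\qquad y'=-(C_2\lambda^2+C_3)y+C_4\delta,\qquad C_2=\frac{2\beta|k|^2}{3(1+w)}>0,
\]
where the $C_i$ are constants. In the variables $\delta+C_1y/(C_2\lambda^2)$ and $y-C_4\delta/(C_2\lambda^2)$, the system is diagonal up to an integrable matrix $O(\lambda^{-2})$. The difference of the diagonal entries eventually has a fixed sign. By Levinson's theorem \cite{eastham}, the solutions are then asymptotic to those of the diagonal system.

One scalar mode therefore decays faster than any power of $a$, and the other has $\delta\sim a^{-3\sigma/(2\beta)}$. By \eqref{veq}, the transverse part of $\lambda v$ is proportional to $a^{3q-2}$. So the density and vorticity modes of the model of \cite{sk} decay exactly when \eqref{criterion} holds.

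\section{Conclusion}

Singh and Kumar \cite{sk} classified the viscous Friedmann solutions of $R+2\alpha T$ gravity within the homogeneous class. We have classified the decelerating ones with $\alpha>-1/4$ by their behavior under general nonlinear perturbations on $\mathbb T^3$, for the causal law \eqref{law}. The results may be summarized as follows.

When $\kappa_d$, $\kappa_v$ and $\kappa_s$ are positive, the solution attracts an open set of inhomogeneous universes, up to a constant change in the shape of the torus. No shocks form, the density contrast decays, and the spacetime is future complete. When one of the exponents is negative, arbitrarily small perturbations of the matter grow to a fixed size in Hubble units.

Vorticity places the limit of stability at $q=2/3$, that is, at $a\propto t^{3/5}$. The stable range thus passes the Einstein--de Sitter rate reached in \cite{bfw}. In GR, dust is stabilized by any positive $\zeta_1$ compatible with deceleration, although the size of the allowed perturbations depends on $\zeta_1$. The coupling to $T$ changes this picture. For $0<\alpha<1/3$ the viscosity must exceed a critical value, and for $\alpha\ge1/3$ every decelerating dust solution is unstable.

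We have not decided the borderline case $\kappa_*=0$, and for Eckart's law without relaxation our statement is only linear. The instability theorem does not say what the perturbations become after they reach a finite size.

\end{document}
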